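\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Scalar curvature and uniruledness by counting sections]{Total scalar curvature and uniruledness by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heier and Wong showed that positivity of the total scalar curvature of a single K\"ahler metric forces a projective manifold to be uniruled. Their proof rests on the cone duality theorem of Boucksom-Demailly-P\u{a}un-Peternell, combined with the Miyaoka-Mori criterion. In this note, we derive their theorem from the Miyaoka-Mori criterion alone. A count of monomials gives a mean value inequality for volumes of divisors, and the theorem follows by iterating it. We also recover the characterization of vanishing total scalar curvature, without abundance-type results. As a by-product, we obtain an elementary proof of the duality theorem for line bundles.
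\end{abstract}

\maketitle

\section{Introduction and statement of results}
Throughout, $M$ is a connected complex projective manifold of dimension $n\geq 1$ with canonical line bundle $K$. One calls $M$ {\it uniruled} if it is rationally dominated by $\PP^1\times V$ for some variety $V$ of dimension $n-1$. The classical test for this property is the following textbook consequence of Mori's bend and break technique.

\begin{theorem}[{Miyaoka-Mori \cite[Theorem 1]{MM}}]\label{MM}
If every point of a non-empty Zariski open subset of $M$ lies on an irreducible curve $C$ with $K\cdot C<0$, then $M$ is uniruled.
\end{theorem}

Our purpose is to give a simple proof of the main theorem of \cite{HW}, which is its differential geometric counterpart.

\begin{theorem}[Heier-Wong]\label{positive}
If some K\"ahler metric on the projective manifold $M$ has positive total scalar curvature, then $M$ is uniruled.
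\end{theorem}

In terms of the K\"ahler form $\omega$, the hypothesis reads $\int_M c_1(K)\wedge\omega^{n-1}<0$. When the class of $\omega$ is rational, Theorem \ref{MM} applies to complete intersection curves. But if $h^{2,0}(M)\neq 0$, a K\"ahler class need not even be a limit of rational K\"ahler classes. The difficulty in Theorem \ref{positive} is then to pass from the transcendental class $\omega^{n-1}$ to algebraic curves.

Heier and Wong do so by quoting the theorem of Boucksom-Demailly-P\u{a}un-Peternell \cite{BDPP} that $K$ is pseudo-effective unless $M$ is uniruled. This theorem combines Theorem \ref{MM} with the duality between pseudo-effective divisors and movable curves. The duality in turn depends on Fujita's approximation theorem \cite{Fujita}, an orthogonality estimate for approximate Zariski decompositions, the Khovanskii-Teissier inequalities, and the continuity of the volume on real classes.

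Later work has extended these results. Cone duality for transcendental classes is due to Witt Nystr\"om \cite{WN} and Tosatti \cite{Tosatti}. Ou \cite{Ou} carried the uniruledness theorem over to compact K\"ahler manifolds by means of foliations; for the consequences for scalar curvature, see \cite{Tsiamis}. Li-Sun-Wang-Zhou \cite{LSWZ} reproved Ou's theorem without bend and break, using a variational problem for holomorphic discs and Gromov compactness. Guo-Xie \cite{GX} proved Theorem \ref{MM} in characteristic zero, but still take cone duality as an input for uniruledness.

The proof given here uses none of these results. Beyond Theorem \ref{MM}, it needs only basic facts such as Bertini's theorem and the leading term of a Hilbert polynomial. Write $K=B-A$ with $A$ and $B$ very ample. We show that if $M$ is not uniruled, then
$$2\vol(D)\leq \vol(D+B)+\vol(D-A)$$
for all divisors $D$. So the expected volume cannot decrease along a random walk with steps $+B$ and $-A$. If the total scalar curvature is positive, however, this walk drifts towards divisors of negative $\omega$-degree, whose volume is zero.

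The ingredients have the following sources. Comparing volumes with intersection numbers on a modification by means of Siu's inequality \cite{Siu} is an idea from \cite{BDPP}, developed further in \cite{BFJ}. We include the standard proof of that inequality (cf.\ \cite[Theorem 2.2.15]{Laz}). Lemma \ref{count} is an effective form of Fujita approximation. It uses Okounkov's leading exponents \cite{Okounkov}, as do the proofs of Fujita's theorem in \cite{LM} and \cite{KK}, but division with remainder replaces their asymptotic theory of semigroups. Yuan-Zhang \cite{YZ} obtained a bound of the same type by induction over fibrations. What appears to be new is the short proof of Lemma \ref{count} and the use of the above mean value inequality. Since the latter has no error term, no orthogonality estimate is required.

The other theorems of \cite{HW} follow quickly as well.

\begin{theorem}[Heier-Wong]\label{zero}
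If some K\"ahler metric on $M$ has vanishing total scalar curvature, then $M$ is uniruled or $K$ is torsion.
\end{theorem}

On the way to Theorem \ref{zero}, we prove the following statement on signs.

\begin{theorem}[Heier-Wong]\label{sign}
Suppose that $M$ is not uniruled. If $c_1(K)\neq 0$ in $H^2(M,\RR)$, then every K\"ahler metric on $M$ has negative total scalar curvature. Otherwise, every K\"ahler metric has total scalar curvature zero.
\end{theorem}

\section{The case of positive total scalar curvature}\label{sec_positive}
This section contains the entire proof of Theorem \ref{positive}. Varieties are reduced and irreducible, but may be singular. Divisors are Cartier with integer coefficients and are identified with their line bundles. We write $D\leq D'$ if $D'-D$ has a non-zero section. For an ample divisor $H$ on a projective scheme $Y$ of dimension $d$, the Hilbert polynomial gives
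\begin{equation}\label{hilbert}
h^0(Y,kH)=\frac{H^d}{d!}\,k^d+O(k^{d-1}).
\end{equation}
The {\it volume} of a divisor $D$ on $M$ is
$$\vol(D)=\limsup_{m\to\infty}\frac{n!\,h^0(M,mD)}{m^n}.$$
Clearly, $D\leq D'$ implies $\vol(D)\leq\vol(D')$, and $\vol(D)=D^n$ if $D$ is ample. We fix a very ample divisor $A$ such that $B=A+K$ is also very ample.

\begin{lemma}\label{count}
Let $L$ be a divisor on $M$ with $r=h^0(M,L)>0$. Then there are a projective variety $Y$, a birational morphism $\mu:Y\to M$ and a very ample divisor $H$ on $Y$ such that
$$H\leq \mu^*(L+nA)\qquad\text{and}\qquad H^n\geq n!\,r.$$
\end{lemma}

\begin{proof}
Fix a point $x\in M$ and sections $t_0,\ldots,t_n$ of $A$ such that $t_0(x)\neq0$ and the $z_i=t_i/t_0$ are local coordinates centered at $x$. For a non-zero section $s$ of a line bundle, let $\nu(s)\in\ZZ_{\geq0}^n$ be the lexicographically smallest exponent in its Taylor series at $x$, in any local trivialization. Then $\nu(ss')=\nu(s)+\nu(s')$, and sections with distinct values of $\nu$ are linearly independent. By Gaussian elimination, $H^0(M,L)$ has a basis $s_1,\ldots,s_r$ for which the $\nu(s_i)$ are distinct.

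Let $Y\subset M\times\PP^{r-1}$ be the closure of the graph of $[s_1:\ldots:s_r]$, and let $\mu$ be the first projection. Let $F$ be the pull-back of $\OO_{\PP^{r-1}}(1)$ to $Y$, with coordinate sections $f_1,\ldots,f_r$. The quotients $\mu^*s_i/f_i$ on the open sets $\{f_i\neq0\}$ glue to a non-zero section $\tau$ of $\mu^*L-F$. Hence the very ample divisor $H=F+n\mu^*A$ satisfies $H\leq\mu^*(L+nA)$.

For $k\geq1$, consider the $rk^n$ sections
$$f_i^k\cdot\mu^*\big(t_0^{nk-u_1-\ldots-u_n}\,t_1^{u_1}\cdots t_n^{u_n}\big),\qquad 1\leq i\leq r,\quad u\in\{0,\ldots,k-1\}^n,$$
of $kH$. After multiplication by $\tau^k$, they become pull-backs of sections on $M$ on which $\nu$ takes the values $k\nu(s_i)+u$. These values are pairwise distinct, by the uniqueness of division by $k$ with remainder. Therefore $h^0(Y,kH)\geq rk^n$, and \eqref{hilbert} gives $H^n\geq n!\,r$.
\end{proof}

Next comes the mean value inequality.

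\begin{lemma}\label{mean}
If $M$ is not uniruled, then every divisor $D$ on $M$ satisfies
$$2\vol(D)\leq \vol(D+B)+\vol(D-A).$$
\end{lemma}

\begin{proof}
Restriction to a smooth member of $|nA|$ shows that
$$h^0(M,mD)\leq h^0(M,mD-nA)+O(m^{n-1}).$$
It is therefore enough to prove, for each $m\geq1$, that
\begin{equation}\label{goal}
2\,n!\,h^0(M,mD-nA)\leq m^n\big(\vol(D+B)+\vol(D-A)\big).
\end{equation}
We may assume that the left hand side is positive. Take $\mu:Y\to M$ and $H$ from Lemma \ref{count} with $L=mD-nA$. Since $M$ is normal, $\mu_*\OO_Y=\OO_M$, so pulling back does not change spaces of sections. We omit $\mu^*$ from the notation; thus $H\leq mD$.

By Bertini's theorem, $n-1$ general members of $|H|$ cut out a reduced irreducible curve meeting the open set where $\mu$ is an isomorphism. The images of these curves cover a non-empty Zariski open subset of $M$ and have $K$-degree $H^{n-1}\cdot K$. So Theorem \ref{MM} gives
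\begin{equation}\label{degree}
H^{n-1}\cdot(B-A)\geq0.
\end{equation}

The divisor $H+mB$ is ample and $H+mB\leq m(D+B)$. As $H$ and $B$ are globally generated, all terms in the expansion of $(H+mB)^n$ are non-negative. Hence
\begin{equation}\label{up}
m^n\vol(D+B)\geq (H+mB)^n\geq H^n+nm\,H^{n-1}\cdot B.
\end{equation}

For $D-A$, we use Siu's argument. Let $Z\subset Y$ be the zero scheme of a non-zero section of $A$. A general section of $A$ vanishes at no associated point of $Z$, so multiplication by its $j$-th power embeds $H^0(Z,kH-jA)$ in $H^0(Z,kH)$. The exact sequences
$$0\to H^0(Y,kH-(j+1)A)\to H^0(Y,kH-jA)\to H^0(Z,kH-jA)$$
for $0\leq j<km$ then yield
$$h^0(Y,k(H-mA))\geq h^0(Y,kH)-km\,h^0(Z,kH).$$
Since $H-mA\leq m(D-A)$, letting $k\to\infty$ and using \eqref{hilbert} on $Y$ and $Z$ gives
\begin{equation}\label{down}
m^n\vol(D-A)\geq H^n-nm\,H^{n-1}\cdot A.
\end{equation}

By \eqref{degree}, \eqref{up} and \eqref{down}, the right hand side of \eqref{goal} is at least $2H^n$. By Lemma \ref{count}, the left hand side is at most $2H^n$.
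\end{proof}

It remains to iterate.

\begin{lemma}\label{walk}
Let $\delta:\Pic(M)\to\RR$ be a homomorphism which is non-negative on effective divisors. If $M$ is not uniruled, then $\delta(K)\geq0$.
\end{lemma}

\begin{proof}
Put $a=\delta(A)$ and $b=\delta(B)$, and suppose that $\delta(K)=b-a<0$. The function $\frac12(e^{\lambda b}+e^{-\lambda a})$ has value $1$ and negative derivative at $\lambda=0$. So we can fix $\lambda>0$ at which it takes a value $\rho<1$.

For $N\geq1$ and $0\leq j\leq N$, let $D_j=A+jB-(N-j)A$. Then
$$\vol(D_j)\leq (A+NB)^n\,e^{\lambda\delta(D_j)}.$$
Indeed, if $\delta(D_j)\geq0$, this follows from $D_j\leq A+NB$. If $\delta(D_j)<0$, no positive multiple of $D_j$ has a non-zero section, so $\vol(D_j)=0$. Applying Lemma \ref{mean} $N$ times, starting from $D=A$, we find
$$0<A^n=\vol(A)\leq\frac1{2^N}\sum_{j=0}^N\binom Nj\vol(D_j)\leq (A+NB)^n\,e^{\lambda a}\rho^N.$$
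Since $(A+NB)^n$ is a polynomial in $N$, the last expression tends to zero as $N\to\infty$. This is a contradiction.
\end{proof}

To finish the proof of Theorem \ref{positive}, let $\omega$ be the K\"ahler form of any K\"ahler metric $g$ on $M$, and put
$$\delta_\omega(D)=\int_M c_1(D)\wedge\omega^{n-1}.$$
For an effective divisor $E$, we have $\delta_\omega(E)=\int_E\omega^{n-1}\geq0$. The scalar curvature is the trace of the Ricci form, which represents $-2\pi c_1(K)$. So the total scalar curvature of $g$ is a positive multiple of
$$\int_M\Ric(g)\wedge\omega^{n-1}=-2\pi\,\delta_\omega(K).$$
If $M$ is not uniruled, this number is at most zero by Lemma \ref{walk}. Theorem \ref{positive} is proven.

\section{The curvature sign on manifolds that are not uniruled}
We turn to Theorem \ref{sign}. Its last assertion is clear from the formula just given, and we know that $\delta_\omega(K)\geq0$ for every K\"ahler form $\omega$. What remains is to show that $\delta_\omega(K)=0$ implies $c_1(K)=0$ in $H^2(M,\RR)$.

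Let $\eta$ be any closed real $(2n-2)$-form on $M$. The complex hyperplanes in the tangent spaces of $M$ form a compact set, and $\omega^{n-1}$ restricts to a positive volume form on each of them. Hence so do the two forms $\omega^{n-1}\pm\varepsilon\eta$, if $\varepsilon>0$ is small. Their integrals over effective divisors are thus non-negative, and Lemma \ref{walk} gives
$$0\leq\int_M c_1(K)\wedge(\omega^{n-1}\pm\varepsilon\eta)=\pm\varepsilon\int_M c_1(K)\wedge\eta.$$
So $\int_M c_1(K)\wedge\eta=0$ for all $\eta$, and $c_1(K)=0$ by Poincar\'e duality.

\section{The case of vanishing total scalar curvature}
To prove Theorem \ref{zero}, assume that $M$ is not uniruled. Then $c_1(K)=0$ in $H^2(M,\RR)$ by Theorem \ref{sign}. It is well known that this makes $K$ torsion; in \cite{HW}, this step is taken from the work of Kawamata and Nakayama on the abundance conjecture. For completeness, we give a direct argument with holomorphic vector fields, by a method going back to Calabi \cite{Calabi} and Matsushima \cite{Matsushima}.

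\begin{lemma}\label{fields}
Suppose that $c_1(K)=0$ in $H^2(M,\RR)$. For every holomorphic $1$-form $\alpha\neq0$ on $M$, there is a holomorphic vector field $v$ such that the constant $\alpha(v)$ is not zero.
\end{lemma}

\begin{proof}
By the $\partial\bar\partial$-lemma, $K$ has a flat hermitian metric. It is therefore locally generated by holomorphic $n$-forms $\sigma$ of unit length, which are unique up to constants of modulus one. In these frames, the K\"ahler identities for $K$-valued forms are the usual ones.

The class of $\bar\alpha$ in $H^1(M,\OO_M)$ is non-zero. By Serre duality, there is a harmonic $K$-valued $(0,n-1)$-form $\gamma$ with $\int_M\bar\alpha\wedge\gamma\neq0$. Locally, write $\gamma=\sigma\wedge\bar\beta$ with $\beta$ of type $(n-1,0)$. The K\"ahler identities give $\partial\bar\beta=0$, so $\beta$ is holomorphic. Replacing $\sigma$ by $c\sigma$ with $|c|=1$ replaces $\beta$ by $c\beta$. Thus, the equation $\beta=\iota_v\sigma$ defines a global holomorphic vector field $v$. From $\alpha\wedge\beta=\alpha(v)\,\sigma$ we get $\bar\alpha\wedge\gamma=\pm\overline{\alpha(v)}\,\sigma\wedge\bar\sigma$, whence $\alpha(v)\neq0$.
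\end{proof}

The group $G=\Aut^0(M)$ is a connected algebraic group whose Lie algebra consists of the holomorphic vector fields on $M$ (see \cite{MO}). It has no algebraic subgroup $\Gamma$ isomorphic to $\CC$ or $\CC^*$. Otherwise, for a hypersurface $V$ meeting a one-dimensional orbit transversally, the action map $\Gamma\times V\to M$ would be dominant, and $M$ would be uniruled. Chevalley's theorem (see \cite{Conrad}) says that $G$ is an extension of an abelian variety by a connected linear algebraic group. The latter contains no such $\Gamma$ and is hence trivial. So $G$ is an abelian variety, possibly a point.

Fix $x\in M$ and let $\varphi:G\to M$ be the orbit map $h\mapsto h(x)$. The differentials $dh_x:T_xM\to T_{h(x)}M$ trivialize $\varphi^*TM$, so $\varphi^*K$ is trivial. By Lemma \ref{fields}, $\varphi^*$ is injective on holomorphic $1$-forms, and by conjugation also on $H^1(M,\OO_M)$. The homomorphism of compact tori
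$$\varphi^*:\Pic^0(M)\to\Pic^0(G)$$
thus has injective differential and therefore finite kernel. Since $c_1(K)=0$ in $H^2(M,\RR)$, a positive multiple of $K$ lies in $\Pic^0(M)$, and hence in this kernel. So $K$ is torsion, which proves Theorem \ref{zero}.

\section{Concluding remarks}
In Lemmas \ref{mean} and \ref{walk}, the facts that $K$ is the canonical line bundle and that $M$ is not uniruled were used only to obtain \eqref{degree}. Both lemmas therefore hold on any $M$, with $K$ replaced by any line bundle $L$ that has non-negative degree on the members of all covering families of irreducible curves. Such an $L$ lies in the closed convex cone generated by the classes of effective divisors, for otherwise a separating linear form would contradict Lemma \ref{walk}. This is the non-trivial direction of \cite[Theorem 0.2]{BDPP}. So Section \ref{sec_positive} also proves the duality statement on which \cite{HW} is based.

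We have not simplified Theorem \ref{MM}, which our proof shares with the original one. Some existence theorem for rational curves is unavoidable, since Theorem \ref{positive} includes the uniruledness of Fano manifolds. If Theorem \ref{MM} is taken from \cite{GX}, the whole argument stays in characteristic zero.

Finally, counting sections requires projectivity, so the method does not reach the non-projective K\"ahler manifolds treated in \cite{Ou} and \cite{LSWZ}.

\end{document}
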